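\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\title{On the Cuspidal Divisor Class Groups of Drinfeld Modular Curves $X_0(\mathfrak{n})$ of Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\divisor}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
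\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mytheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}
\maketitle

\begin{abstract}
For every level $\mathfrak{n}\in\mathbb{F}_q[T]$, we decompose the rational cuspidal divisor class group of the Drinfeld modular curve $X_0(\mathfrak{n})$ into cyclic groups with explicit generators and orders. All primary parts are covered, including those at the characteristic $p$ and at the primes dividing $q-1$. We also determine, as a Galois module, the prime-to-$p$ part of the group generated by all differences of cusps, rational or not.
\end{abstract}

\section{Introduction}
\subsection{Notation}
\begin{tabular}{p{0.1\textwidth}p{0.8\textwidth}}
$A$, $K$ & $\F_q[T]$ and $\F_q(T)$, where $q$ is a power of the prime $p$\\
$A_+$ & the monic elements of $A$; divisors of polynomials are taken in $A_+$\\
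$K_\infty$ & $\F_q((\pi))$ with $\pi=T^{-1}$, valuation ring $\mathcal{O}_\infty$, and $|T|=q$\\
$\Omega$ & $\mathbb{C}_\infty-K_\infty$, where $\mathbb{C}_\infty$ is a completed algebraic closure of $K_\infty$\\
$h$, $R$ & the integer $(q-1)(q^2-1)$ and the ring $\Z[1/p]$\\
$G_\ff$ & $(A/\ff)^\ast/\F_q^\ast$ (trivial if $\ff=1$); $\sigma_a$ is the class of $a$\\
$\omega$ & the character $\sum a_i\pi^i\mapsto\zeta^{\operatorname{Tr}_{\F_q/\F_p}(a_1)}$ of $K_\infty/A$, where $\zeta$ is a primitive $p$-th root of unity\\
$\kappa(u)$ & $\sum_{\epsilon\in\F_q^\ast}\omega(\epsilon u)$, which is $q-1$ or $-1$\\
$\n$ & the level $\p_1^{r_1}\cdots\p_s^{r_s}$, with distinct primes $\p_i\in A_+$ and $s,r_i\geq1$\\
$q_i$, $\psi_i$ & $|\p_i|$ and $q_i^{r_i-1}(q_i+1)$
\end{tabular}

\subsection{Motivation}
Mazur \cite{Mazur} proved Ogg's conjecture that, at prime level $N$, the rational torsion of $J_0(N)$ is generated by the difference of the two cusps. For general $N$, the corresponding subgroup consists of the classes of rational cuspidal divisors of degree $0$. Its structure was found for all $N$ by Yoo \cite{Yoo}, and a recent preprint \cite{Najman} shows that it is the whole rational torsion subgroup.

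Now let $X_0(\n)$ be the Drinfeld modular curve over $K$ that compactifies $\Gamma_0(\n)\backslash\Omega$, and let $J_0(\n)$ be its Jacobian. The differences of cusps generate the \emph{cuspidal subgroup} $\CC_\n$ of $J_0(\n)$, which is finite \cite{Ge00}. The classes of Galois-stable cuspidal divisors of degree $0$ form the \emph{rational cuspidal divisor class group} $\CC(\n)\subseteq\CC_\n$. The two groups agree when $\n$ is square-free. For the comparison of $\CC(\n)$ with $J_0(\n)(K)_{\mathrm{tors}}$, see \cite{Pal,PW17,Ho2}. Our subject is the structure of $\CC(\n)$ and $\CC_\n$.

For a prime $\p$, let $M(\p)=\frac{|\p|^2-1}{q^2-1}$, and let $N(\p)$ be the numerator of $\frac{|\p|-1}{q^2-1}$. Gekeler \cite{Ge97} showed that $\CC(\p)\cong\Z/N(\p)$. For prime powers one has the following.

\begin{thm}[Ho \cite{Ho1}]\label{Ho}
If $r\geq2$, then
$$\CC(\p^r)\cong\Z/N(\p)\ \oplus\ \Z/M(\p)\ \oplus\bigoplus_{1\leq i\leq r-2}\Z/|\p|^{\max\{i,r-i\}}M(\p).$$
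\end{thm}

Papikian and Wei treated products of two primes \cite{PW15}, levels of degree $3$ \cite{PW16}, and square-free levels away from $q-1$ \cite{PW17}. According to \cite{Ho3}, the square-free case has been completed in the thesis of G.-T.~Chen. For general $\n$, the best result we know is Ho's theorem \cite{Ho3} that $\prod_i q_i^{r_i-1}(q_i^2-1)$ annihilates $\CC(\n)$.

We determine $\CC(\n)$ at every level. For $\m=\prod\p_i^{j_i}$ dividing $\n$, put
$$\lambda(\m)=\prod_{i=1}^s\lambda_i(j_i),\qquad
\lambda_i(j)=\begin{cases}1,&\text{if $j=0$,}\\ q_i^{\max\{j,r_i-j\}}(q_i^2-1),&\text{if $0<j<r_i$,}\\ q_i^2-1,&\text{if $j=r_i$,}\end{cases}$$
and define the integer
$$L(\m)=\begin{cases}1,&\text{if $\m=1$,}\\ \lambda(\m)/(q^2-1),&\text{if $\m$ is prime or is not square-free,}\\ \lambda(\m)/h,&\text{otherwise.}\end{cases}$$
Given a prime number $\ell$, call the numbering of $\p_1,\dots,\p_s$ \emph{$\ell$-admissible} if $\val_\ell(q_i-1)$ is non-decreasing and $\val_\ell(\psi_i)$ is non-increasing in $i$. Such a numbering always exists (lemma \ref{numbering}).

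\begin{mytheorem}
Let $Z_\m$ and $Y_\m$ be the divisors defined in sections \ref{sec:basis} and \ref{sec:rational}. There is a decomposition
$$\CC(\n)=\BB(\n)\oplus\bigoplus_{\substack{\m\mid\n\\ \text{not square-free}}}\langle\overline{Z_\m}\rangle,\qquad\ord(\overline{Z_\m})=L(\m).$$
For every prime number $\ell$ and every $\ell$-admissible numbering, the $\ell$-primary part of $\BB(\n)$ is $\bigoplus\langle\overline{Y_\m}\rangle$, where $\m$ runs over the square-free divisors $\neq1$ of $\n$. The order of $\overline{Y_\m}$ is the $\ell$-part of
\begin{enumerate}
\item $N(\p_1)$, if $\m=\p_1$;
\item $L(\m)/\psi_k$, if $\m=\p_1\cdots\p_k$ with $2\leq k\leq s$;
\item $L(\m)$, in all other cases.
\end{enumerate}
\end{mytheorem}

\begin{cor}\label{order}
The order of $\CC(\n)$ is $\frac{\varepsilon}{\psi_1\cdots\psi_s}\prod_{\m\mid\n}L(\m)$, where $\varepsilon=q+1$ if some $\p_i$ has odd degree, and $\varepsilon=1$ otherwise.
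\end{cor}

\begin{Rem}
The case $s=1$ is theorem \ref{Ho}, with generators that need no case distinction on $r$ modulo $4$. For $T^2(T-1)$ we get $\Z/q(q^2-1)$, and for a product of three distinct linear primes we get $(\Z/(q+1))^2\oplus\Z/(q^2-1)$. Both agree with \cite{PW16}.
\end{Rem}

Our second result takes in the non-rational cusps. For $\m\in A_+$, let $\ff(\m)$ be the largest monic polynomial whose square divides $\m$. If $\m$ is not square-free, define
$$\Theta_\m=\sum_{\substack{n\in A_+,\ \gcd(n,\m)=1\\ \deg n<\deg\m}}\frac{q^{2(\deg\m-\deg n)-1}+1}{q+1}\,\sigma_n^2\ \in\ \Z[G_{\ff(\m)}].$$
The absolute Galois group of $K$ acts on the cusps through $G_\n$; see section \ref{sec:cusps}.

\begin{thm}\label{full}
For every $\n$, there is an isomorphism of $G_\n$-modules
$$\CC_\n\otimes R\ \cong\ \bigl(\CC(\p_1\cdots\p_s)\otimes R\bigr)\oplus\bigoplus_{\substack{\m\mid\n\\ \text{not square-free}}}R[G_{\ff(\m)}]/(\Theta_\m).$$
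The summand indexed by $\m$ is generated by the class of the divisor $D_\m$ of section \ref{sec:full}.
\end{thm}

The first summand is given by the Main Theorem. As an example, if $q$ is odd, then $\CC_{T^4}\otimes R\cong(\Z/(q-1))^{q-1}$, although $\CC(T^4)$ is a $p$-group. We do not determine the $p$-primary part of $\CC_\n$ beyond its subgroup in $\CC(\n)$.

\subsection{Idea of the proof}
As in \cite{Ho1}, we write a rational cuspidal divisor of degree $0$ as the divisor of a product of rational powers of the functions $\Delta(\dd z)$, where $\Delta$ is the Drinfeld discriminant. Ho \cite{Ho3} decided when such a product is a modular unit, provided that its exponents lie in $\frac1h\Z$, and he conjectured that this proviso always holds for modular units. We verify it in theorem \ref{criterion}, using Fourier coefficients away from $p$ and Hecke operators at $p$.

The map from exponents to divisors is a tensor product of local maps. The key step is lemma \ref{local}, which diagonalizes each local map over $\Z$ in bases that also diagonalize the congruences of theorem \ref{criterion}. After that, only the condition of degree $0$ is left to analyze. The use of tensor products, the separation of the square-free $\m$ from the others, and the ordering of the primes according to $\ell$ follow Yoo \cite{Yoo}.

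For theorem \ref{full}, we build divisors and units from the additive character $\omega$. The divisors form an $R$-basis of all cuspidal divisors. The Fourier coefficients of the units form a triangular system, and together with the Galois action this shows that we have found all the relations. The passage from Siegel units to Stickelberger elements such as $\Theta_\m$ goes back to Kubert and Lang \cite{KL}. Related units on the classical curves $X_0(N)$ appear in \cite{GYYY,YY}.

\section{Preliminaries}
\subsection{The cusps of $X_0(\n)$}\label{sec:cusps}
Every cusp is represented by some $\xi=\alpha/\beta\in K$, written in lowest terms with $\beta\in A_+$. It is determined by its height $\dd=\gcd(\beta,\n)$ and by the class $u$ of $\alpha\beta/\dd$ in $G_{\gcd(\dd,\n/\dd)}$, and every pair $(\dd,u)$ occurs \cite[lemma 3.1]{PW16}. We denote this cusp by $[\dd,u]$, and the sum of the cusps of height $\dd$ by $(P_\dd)$.

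The Galois action on the cusps factors through the Carlitz cyclotomic character with values in $G_\n$, and
\begin{equation}\label{galois}
\sigma_a[\dd,u]=[\dd,a^{-1}u];
\end{equation}
cf.\ \cite[section 6]{Ge01}. Indeed, let $\gamma\in\GL_2(A)$ have first column $(\alpha,\beta)$ and bottom row $(\beta,\delta)$, so that $u=\delta^{-1}\beta/\dd$. The cusp $\xi$ corresponds to the submodule of the Tate--Drinfeld module generated by the point with parameter $(\beta z+\delta)/\n$. The automorphism $\sigma_a$ fixes the point with parameter $z/\n$ and multiplies the point with parameter $1/\n$ by $a$. By (\ref{galois}), the $(P_\dd)$ are a basis of the rational cuspidal divisors.

Put $\rho(\dd)=q-1$ if $\gcd(\dd,\n/\dd)=1$, and $\rho(\dd)=1$ otherwise. Write $\Delta_\kk(z)=\Delta(\kk z)$. For divisors $\dd=\prod\p_i^{j_i}$ and $\kk=\prod\p_i^{k_i}$ of $\n$, we have by \cite[section 3]{Ge97} and \cite[section 4]{Ho3}
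\begin{equation}\label{ordDelta}
\ord_{[\dd,u]}\Delta_\kk=\frac{q-1}{\rho(\dd)}\prod_{i=1}^s q_i^{\max\{j_i,r_i-j_i\}-|j_i-k_i|}.
\end{equation}
The divisors of the $\Delta_\kk$ all have the same positive degree.

It is convenient to record multiplicities in a way that does not depend on the level. Let $e_\Lambda$ be the exponential function of a lattice $\Lambda$, let $t=1/e_A(z)$, and let $\ord_t$ be the rational-valued order at $\infty$ with $\ord_t t=1$. For a nonzero modular function $f$ of any level, and for a cuspidal divisor $D$ on $X_0(\n)$, put
$$\nu_f(\xi)=\frac{\ord_t(f\circ\gamma)}{|\beta|^2},\qquad \nu_D(\xi)=\frac{\rho(\dd)\,\ord_{[\dd,u]}D}{|\lcm(\n,\beta^2)|}.$$
The function $\nu_D:K\to R$ determines $D$. Since $\ord_t\Delta=q-1$, the case $\kk=1$ of (\ref{ordDelta}) shows that $\nu_f=\nu_D$ when $f$ is a function on $X_0(\n)$ and $D$ is the cuspidal part of its divisor. For $\kk\in A_+$, we have
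\begin{equation}\label{pullback}
\nu_{f(\kk z)}(\xi)=|\kk|^{-1}\nu_f(\kk\xi).
\end{equation}
To see this, write $\left(\begin{smallmatrix}\kk&0\\0&1\end{smallmatrix}\right)\gamma=\gamma'\left(\begin{smallmatrix}g&*\\0&*\end{smallmatrix}\right)$ with $\gamma'\in\GL_2(A)$ and $g=\gcd(\kk,\beta)$. The triangular matrix multiplies $\ord_t$ by $|g^2/\kk|$, and $\kk\xi$ has denominator $\beta/g$. It follows that (\ref{pullback}) also holds for pullbacks of cuspidal divisors along the degeneracy maps $z\mapsto\kk z$. These maps are defined over $K$.

\subsection{Division values and Fourier coefficients}
For $u=(u_1,u_2)\neq0$ in $(K/A)^2$, let $e_u(z)=e_{Az+A}(u_1z+u_2)\in\mathcal{O}(\Omega)^\ast$. We recall its standard properties; cf.\ \cite{Ge86}. It is $\F_q$-linear in $u$, and $e_u(\gamma z)=(cz+d)^{-1}e_{u\gamma}(z)$ for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_2(A)$. Moreover,
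\begin{equation}\label{product}
e_u(z)=e_A(u_1z+u_2)\prod_{0\neq m\in A}\frac{e_A((u_1+m)z+u_2)}{e_A(mz)},
\end{equation}
where the factors tend to $1$ uniformly on affinoids of $\Omega$. In particular, $\ord_te_u=-\|u_1\|$, where $\|\cdot\|$ denotes the distance to $A$.

For $\dd\in A_+$, let $H_\dd$ be the product of the $e_{(0,y/\dd)}$ over $y\in A_+$ with $\deg y<\deg\dd$. Comparing leading coefficients in the isogeny attached to $Az+A\subseteq Az+\dd^{-1}A$ gives
\begin{equation}\label{isogeny}
\Delta_\dd=\text{const.}\ \Delta^{|\dd|}H_\dd^{h}.
\end{equation}

The van der Put map $\widetilde r$ identifies $\mathcal{O}(\Omega)^\ast/\mathbb{C}_\infty^\ast$ with the $\Z$-valued harmonic cochains on the Bruhat--Tits tree \cite{vdP}. So this group is torsion-free, and we take rational powers of its elements in its tensor product with $\Q$. Let $\EE_\n$ be the subgroup of modular units on $X_0(\n)$, modulo constants.

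A ball $U\subset K_\infty$ determines an edge pointing to $\infty$. Let $m_f(U)$ be the value of $\widetilde r(f)$ on that edge. By harmonicity, $m_f$ is a finitely additive $\Z$-valued measure on $K_\infty$. If $f$ is entire with all its zeros in $K_\infty$, then $m_f$ counts those zeros. For $A$-periodic $f$ and $n\in A$, define
$$c_n(f)=\int_{K_\infty/A}\omega(nu)\,dm_f(u)\in\Z[\zeta],$$
and extend $c_n$ linearly to rational powers.

\begin{lem}\label{fourier}
Let $\kk\in A_+$ and $y\in K$.
\begin{enumerate}
\item $c_n(f(\kk z))$ equals $|\kk|\,c_{n/\kk}(f)$ if $\kk\mid n$, and is $0$ otherwise.
\item $c_n(e_A(z+y))=\omega(-ny)$.
\item $c_0(\Delta)=1-q$, $c_1(\Delta)=h$, and $c_n(\Delta)\in hR[\zeta]$ for all $n\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim follows from $m_{f(\kk z)}(U)=m_f(\kk U)$. The second holds because the zeros of $e_A(z+y)$ are simple and form the coset $-y+A$.

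By \cite[cor.\ 2.9]{Ge97}, $m_\Delta(\pi\mathcal{O}_\infty)=1-q$ and $m_\Delta(\pi^2\mathcal{O}_\infty)=(q-1)(q^2-q-1)$. The other $q-1$ cosets of $\pi^2\mathcal{O}_\infty$ in $\pi\mathcal{O}_\infty$ are permuted transitively by $\F_q^\ast$, so each has mass $-q(q-1)$. Hence $c_1(\Delta)=(q-1)(q^2-q-1)+q(q-1)=h$. For $n\neq0$, choose $\dd\nmid n$. Then (\ref{isogeny}) gives $0=|\dd|c_n(\Delta)+h\,c_n(H_\dd)$.
\end{proof}

\subsection{$\Delta$-quotients that are modular units}
For $\dd=\prod\p_i^{k_i}$, put $x^\dd=\prod x_i^{k_i}$. To a polynomial $v=\sum v[\dd]x^\dd\in\Q[x_1,\dots,x_s]$ we attach
$$\eta^v=\prod_\dd\Delta_\dd^{v[\dd]/h}.$$
Let $V=\bigoplus_{\dd\mid\n}\Z x^\dd$, $\mathbf 1=(1,\dots,1)$ and $\mathbf q=(q_1,\dots,q_s)$. For integral $v$, the following criterion is due to Ho \cite[thm.\ 1.3]{Ho3}. The necessity of its first condition is \cite[conj.\ 1.5]{Ho3}. We give a proof of the whole statement.

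\begin{thm}\label{criterion}
Let $v\in V\otimes\Q$ with $v(\mathbf 1)=0$. Then $\eta^v\in\EE_\n$ if and only if
$$v\in V,\qquad v(\mathbf q)\equiv0\bmod h,\qquad \frac{\partial v}{\partial x_i}(\mathbf 1)\equiv0\bmod(q-1)\quad(1\leq i\leq s).$$
\end{thm}

\begin{proof}
Suppose that $\eta^v\in\EE_\n$. For $\m\mid\n$, lemma \ref{fourier} gives
$$\sum_{\dd\mid\m}v[\dd]\,|\dd|\,c_{\m/\dd}(\Delta)/h=c_\m(\eta^v)\in\Z[\zeta].$$
The term with $\dd=\m$ is $|\m|v[\m]$. By induction on $\deg\m$, all $v[\m]$ lie in $R[\zeta]\cap\Q=R$.

To treat the prime $p$, consider the $w\in\Z[x_1,\dots,x_s]$, of any degree, for which $\eta^{hw}$ is a $p$-th power in $\mathcal{O}(\Omega)^\ast$. This property depends only on $w$ modulo $p$, so it defines a subspace $I\subseteq\F_p[x_1,\dots,x_s]$. We note three facts about $I$.
\begin{enumerate}
\item If $x_iw\in I$, then $w\in I$. This follows by substituting $z/\p_i$ for $z$.
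\item If $w\in I$, then $(1-x_i)\,w|_{x_i=0}\in I$. Indeed, the operator $f\mapsto\prod_{\deg b<\deg\p_i}f((z+b)/\p_i)$ preserves $p$-th powers. If $\p_i\mid\dd$, it sends $\Delta_\dd$ to $\Delta_{\dd/\p_i}^{q_i}$. Otherwise it sends $\Delta_\dd$ to a constant times $\Delta_\dd^{q_i+1}/\Delta_{\dd\p_i}$, because $\widetilde r(\Delta)$ has Hecke eigenvalue $q_i+1$ at $\p_i$ \cite[cor.\ 2.11]{Ge97}.
\item Every $w\in I$ has constant term $0$, since $p$ divides $c_0(\eta^{hw})=(1-q)w(\mathbf q)$.
\end{enumerate}
Suppose that $0\neq w\in I$. For $i=1,\dots,s$ in turn, divide by the largest possible power of $x_i$ and then apply the second fact. We arrive at a nonzero scalar multiple of $\prod(1-x_i)$ in $I$, contradicting the third fact. Thus $I=0$. If $v$ were not integral, then $p^kv$ would reduce to a nonzero element of $I$ for some $k\geq1$. Hence $v\in V$. Also $h\mid v(\mathbf q)$, because $v(\mathbf q)/h$ is the order of $\eta^v$ at the cusp of height $\n$.

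Now let $v$ be any element of $V$ with $v(\mathbf 1)=0$ and $h\mid v(\mathbf q)$. By (\ref{isogeny}), $\eta^v$ is represented by the function $f=\Delta^{v(\mathbf q)/h}\prod H_\dd^{v[\dd]}$, which has weight $0$. Up to sign, $H_\dd$ is the Moore determinant of the $e_{(0,T^k/\dd)}$ with $0\leq k<\deg\dd$. So an element of $\Gamma_0(\n)$ with lower right entry $d$ multiplies $H_\dd$, apart from the automorphy factor, by the determinant of $d$ acting on the $\F_q$-space $A/\dd$. It therefore multiplies $f$ by
$$\prod_i\operatorname{Nr}_i(d)^{(\partial v/\partial x_i)(\mathbf 1)},$$
where $\operatorname{Nr}_i:(A/\p_i)^\ast\to\F_q^\ast$ is the norm. These $s$ norms can be prescribed independently. Thus $f$ is invariant exactly when the last congruences of the theorem hold.
\end{proof}

\section{Main Theorem}
\subsection{A basis of the rational cuspidal divisors}\label{sec:basis}
Fix $i$ and write $Q=q_i$, $r=r_i$, $x=x_i$. Let $V_i$ be the group of integer polynomials in $x$ of degree at most $r$, and let $W_i$ be free abelian on $w_0,\dots,w_r$. Define linear maps $\Lambda_i:V_i\to W_i$ and $\delta_i:W_i\to\Z$ by
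$$\Lambda_i(x^k)=\sum_{j=0}^rQ^{\max\{j,r-j\}-|j-k|}w_j,\qquad\delta_i(w_j)=\varphi_j,$$
where $\varphi_0=\varphi_r=1$ and $\varphi_j=(Q-1)Q^{\min\{j,r-j\}-1}$ for $0<j<r$. Put
\begin{align*}
v_0&=1,&y_0&=\sum_{k=0}^rQ^{\max\{r-2k,0\}}w_k,\\
v_1&=Q-x,&y_1&=w_0,\\
v_j&=(Q-x)(Qx^j-x^{j-1}-Q+1),&y_j&=w_j-\varphi_jw_0,\\
v_r&=(Q-x)(x^{r-1}-1),&y_r&=\sum_{k=0}^{r-1}Q^{\max\{2k-r,0\}}w_k-Q^{r-1}w_0.
\end{align*}
The third line is used for $2\leq j\leq r-1$, and the fourth only when $r\geq2$.

\begin{lem}\label{local}
With this notation:
\begin{enumerate}
\item The $v_j$ form a $\Z$-basis of $V_i$, and the $y_j$ form a $\Z$-basis of $W_i$.
\item $\Lambda_i(v_j)=\lambda_i(j)\,y_j$ for $0\leq j\leq r$.
\item We have the following values, the last two rows being taken modulo $q-1$.
$$\begin{array}{l|ccc}
&j=0&j=1&j\geq2\\ \hline
\delta_i(y_j)&\psi_i&1&0\\
v_j(Q)&1&0&0\\
(v_j(1),v_j'(1))&(1,0)&(0,-1)&(0,0)\\
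\text{coefficients of $(w_0,w_r)$ in $y_j$}&(1,1)&(1,0)&(0,0)
\end{array}$$
\end{enumerate}
\end{lem}

\begin{proof}
The span of the polynomials $v_j/(Q-x)$ with $j\geq1$ contains $1$ and $x^{r-1}$, and then successively $x^{r-2},\dots,x$. So the $v_j$ span $V_i$. The span of the $y_j$ contains $w_0$ and $w_2,\dots,w_{r-1}$. If $r\geq2$ it contains $w_1$, whose coefficient in $y_r$ is $1$. Finally it contains $w_r$, by means of $y_0$. This proves the first claim.

From the definition, $\Lambda_i(1)=y_0$ and
$$\Lambda_i\bigl((Q-x)x^k\bigr)=(Q^2-1)\sum_{j=0}^kQ^{\max\{2j,r\}-k-1}w_j\qquad(0\leq k\leq r-1).$$
The cases $k=0$ and $k=r-1$ give the second claim for $v_1$ and $v_r$. For $0<j<r$, the formula shows that $(Q-x)(Qx^j-x^{j-1})$ maps to $\lambda_i(j)w_j$. Since $(Q-1)\lambda_i(1)=\varphi_j\lambda_i(j)$, the second claim follows for the remaining $v_j$.

For the table, we compute
$$\delta_i(y_0)=Q^r+1+\sum_{0<k<r}(Q-1)Q^{r-k-1}=\psi_i,$$
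and, for $r\geq2$,
$$\delta_i(y_r)=1-Q^{r-1}+\sum_{0<k<r}(Q-1)Q^{k-1}=0.$$
The other entries are read off from the definitions, using that $Q\equiv1\bmod(q-1)$ and that $(Q-x)(x-1)$ divides $v_j$ for $j\geq2$.
\end{proof}

We have $V=\bigotimes V_i$. Let $W=\bigotimes W_i$ and $\Lambda=\bigotimes\Lambda_i$. For $\dd=\prod\p_i^{j_i}$, identify $w_{j_1}\otimes\cdots\otimes w_{j_s}$ with $(P_\dd)/\rho(\dd)$. By (\ref{ordDelta}) and the description of the cusps,
\begin{equation}\label{tensor}
\divisor(\eta^v)=\frac{\Lambda(v)}{q^2-1},\qquad\deg=\frac{\delta_1\otimes\cdots\otimes\delta_s}{q-1}.
\end{equation}
For $\m=\prod\p_i^{j_i}$ dividing $\n$, let $v_\m=\bigotimes v_{j_i}$ and $y_\m=\bigotimes y_{j_i}$, where the $i$-th factor is formed with $q_i$ and $r_i$. Define
$$Z_\m=\begin{cases}(q-1)y_\m,&\text{if $\m$ is square-free,}\\ y_\m,&\text{otherwise.}\end{cases}$$
Then $\deg Z_\m=\prod_{\p_i\nmid\m}\psi_i$ if $\m$ is square-free, and $\deg Z_\m=0$ otherwise.

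\begin{thm}\label{diagonal}
The $Z_\m$ with $\m\mid\n$ form a $\Z$-basis of the rational cuspidal divisors on $X_0(\n)$. A divisor $\sum b_\m Z_\m$ of degree $0$ is principal if and only if $L(\m)\mid b_\m$ for all $\m$.
\end{thm}

\begin{proof}
Consider the maps $W_i\to(\Z/(q-1))^2$ given by the coefficients of $w_0$ and $w_{r_i}$. By the definition of $\rho$, the rational cuspidal divisors form the kernel of the tensor product of these maps. By lemma \ref{local}, this tensor product kills $y_\m$ when $\m$ is not square-free, and sends the other $y_\m$ to a basis of its target. The first claim follows.

Let $D=\sum b_\m Z_\m$ have degree $0$. By (\ref{tensor}) and lemma \ref{local}, $D=\divisor(\eta^v)$ for $v=\sum a_\m v_\m$, where
$$a_1=hb_1,\qquad a_{\p_i}=(q-1)\frac{b_{\p_i}}{L(\p_i)},\qquad a_\m=\frac{b_\m}{L(\m)}\ \text{ for all other }\m.$$
We have $v(\mathbf 1)=0$ because $\deg D=0$, and $D$ is principal exactly when $\eta^v\in\EE_\n$. Now $v\in V$ if and only if all $a_\m$ are integers. In that case, the table gives $v(\mathbf q)=a_1$ and $(\partial v/\partial x_i)(\mathbf 1)\equiv-a_{\p_i}\bmod(q-1)$. So the conditions of theorem \ref{criterion} say precisely that all $b_\m/L(\m)$ are integers.
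\end{proof}

\subsection{The structure of $\CC(\n)$}\label{sec:rational}
\begin{lem}\label{numbering}
For every prime number $\ell$, there is an $\ell$-admissible numbering.
\end{lem}

\begin{proof}
Sort the primes by increasing $\val_\ell(q_i-1)$, and break ties by decreasing $\val_\ell(\psi_i)$. It suffices to check that $\val_\ell(q_i-1)<\val_\ell(q_j-1)$ implies $\val_\ell(\psi_j)\leq\val_\ell(\psi_i)$. Here $\ell\mid q_j-1$, so $\ell\neq p$. If $\ell$ is odd, then $\val_\ell(\psi_j)=0$. If $\ell=2$, then $4\mid q_j-1$, so $\val_2(\psi_j)=1\leq\val_2(\psi_i)$.
\end{proof}

Let $\BB(\n)$ be the image in $\CC(\n)$ of the degree $0$ combinations of the $Z_\m$ with $\m$ square-free. Fix $\ell$ and an $\ell$-admissible numbering, and identify the $\ell$-primary part of $\BB(\n)$ with $\BB(\n)\otimes\Z_{(\ell)}$. Put $\ft_k=\p_1\cdots\p_k$ for $0\leq k\leq s$. For square-free $\m\mid\n$, put $\psi_\m=\prod_{\p_i\mid\m}\psi_i$ and $\phi_\m=\prod_{\p_i\mid\m}(q_i-1)$. If $\m$ has $k\geq1$ prime factors, then admissibility gives
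\begin{equation}\label{dominate}
\psi_{\ft_k}/\psi_\m\in\Z_{(\ell)},\qquad\phi_\m/\phi_{\ft_k}\in\Z_{(\ell)}.
\end{equation}
We define a divisor of degree $0$ with coefficients in $\Z_{(\ell)}$ by
$$Y_\m=\begin{cases}Z_{\ft_{k-1}}-\psi_kZ_{\ft_k},&\text{if $\m=\ft_k$,}\\ Z_\m-(\psi_{\ft_k}/\psi_\m)Z_{\ft_k},&\text{otherwise.}\end{cases}$$

\begin{proof}[Proof of Main Theorem]
The $Z_\m$ with $\m$ not square-free have degree $0$. So the first decomposition and the orders of these $\overline{Z_\m}$ follow from theorem \ref{diagonal}.

For the rest, we work over $\Z_{(\ell)}$ and consider only square-free $\m$. The $Y_\m$ together with $Z_{\ft_s}$ form a basis of the span of the $Z_\m$, and $\deg Z_{\ft_s}=1$. Hence the $Y_\m$ form a basis of the degree $0$ part. Let $o(\m)$ be the integer listed for $\m$ in the Main Theorem. We must show that $\sum a_\m Y_\m$ is principal if and only if $o(\m)\mid a_\m$ for all $\m$.

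First we check, using theorem \ref{diagonal}, that each $o(\m)Y_\m$ is principal. Let $k$ be the number of prime factors of $\m$. If $\m\neq\ft_k$, this follows from (\ref{dominate}) and the identity
$$L(\m)\,\psi_{\ft_k}/\psi_\m=L(\ft_k)\,\phi_\m/\phi_{\ft_k},$$
which holds because $\lambda(\m)=\phi_\m\psi_\m$. For $\m=\ft_k$, we have
$$\frac{L(\ft_1)}{\psi_1}=\frac{q_1-1}{q^2-1},\qquad\frac{L(\ft_2)}{\psi_2}=\frac{q_2-1}{q-1}L(\ft_1),\qquad\frac{L(\ft_k)}{\psi_k}=(q_k-1)L(\ft_{k-1})\quad(k\geq3).$$
So in all cases $o(\ft_k)$ is the numerator of $L(\ft_k)/\psi_k$ and is a multiple of $L(\ft_{k-1})$, as needed.

Conversely, let $\sum a_\m Y_\m$ be principal. If $\m$ is none of the $\ft_k$, then the coefficient of $Z_\m$ is $a_\m$, so $o(\m)\mid a_\m$. We may subtract these terms. In the remaining sum, let $k$ be maximal with $a_{\ft_k}\neq0$. The coefficient of $Z_{\ft_k}$ is $-\psi_ka_{\ft_k}$, and it is divisible by $L(\ft_k)$. Thus $o(\ft_k)\mid a_{\ft_k}$. We subtract this term as well and finish by descending induction on $k$.
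\end{proof}

\begin{proof}[Proof of Corollary \ref{order}]
Let $g$ be the greatest common divisor of the numbers $L(\m)\deg Z_\m$. By theorem \ref{diagonal}, the degree induces an exact sequence
$$0\to\CC(\n)\to\bigoplus_{\m\mid\n}\Z/L(\m)\to\Z/g\to0.$$
The nonzero numbers $L(\m)\deg Z_\m$ are $\psi_1\cdots\psi_s/h$ times $h$, $(q-1)(q_i-1)$, and $\phi_\m$ for $\m$ square-free and composite. Each such $\phi_\m$ is a multiple of some $(q-1)(q_i-1)$. Therefore
$$g=\frac{\psi_1\cdots\psi_s}{q^2-1}\gcd(q^2-1,q_1-1,\dots,q_s-1)=\frac{\psi_1\cdots\psi_s}{\varepsilon}.$$
\end{proof}

\subsection{The structure of $\CC_\n$}\label{sec:full}
Let $\m\mid\n$, $\ff=\ff(\m)$ and $a\in G_\ff$. On $X_0(\m)$, define the divisor
$$E_{\m,a}=[1,1]+\sum_{1\neq\dd\mid\ff}\ \sum_{u\in G_\dd}\kappa(au/\dd)\,[\dd,u].$$
Let $D_{\m,a}$ be its pullback to $X_0(\n)$ under $z\mapsto\n z/\m$, and put $D_\m=D_{\m,1}$. By (\ref{galois}), $D_{\m,a}=\sigma_aD_\m$. If $b$ denotes the prime-to-$\m$ part of the denominator of $\xi\in K$, then the definition of $\nu$ gives
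\begin{equation}\label{nuE}
\nu_{E_{\m,a}}(\xi)=\begin{cases}|\m|^{-1}|b|^{-2}\kappa(ab^2\xi),&\text{if $\ff b\xi\in A$,}\\0,&\text{otherwise.}\end{cases}
\end{equation}

The monic polynomials of any fixed degree $\geq\deg\m$ are equidistributed modulo $\m$. Summing the resulting geometric series, we find for $\ff\neq1$ that
\begin{equation}\label{theta}
\Theta_\m=\frac{|\m|^2}{q(q+1)}\sum_{\substack{n\in A_+\\ \gcd(n,\m)=1}}\frac{\sigma_n^2}{|n|^2}.
\end{equation}
Every character of $G_\ff$ sends this series to an absolutely convergent Euler product. Hence $\Theta_\m$ is invertible in $\Q[G_\ff]$.

The next two lemmas are proved in section \ref{sec:lemmas}.

\begin{lem}\label{basis}
The $D_{\m,a}$, for $\m\mid\n$ and $a\in G_{\ff(\m)}$, form a basis of the $R$-module of cuspidal divisors on $X_0(\n)$ with coefficients in $R$.
\end{lem}

\begin{lem}\label{units}
Suppose that $\ff=\ff(\m)\neq1$. For each $a\in G_\ff$ there is $F_{\m,a}\in\EE_\m\otimes R$ with
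$$\divisor(F_{\m,a})=|\m|^{-1}\Theta_\m E_{\m,a},\qquad c_1(F_{\m,a})=\begin{cases}|\ff|,&\text{if $a=1$,}\\0,&\text{otherwise.}\end{cases}$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{full}]
Let $\DD_\n$ be the $R$-module of cuspidal divisors of degree $0$ on $X_0(\n)$, and let $\mathcal{U}_\n=\divisor(\EE_\n\otimes R)$. Then $\CC_\n\otimes R=\DD_\n/\mathcal{U}_\n$. Put $\n_0=\p_1\cdots\p_s$, and let $B:X_0(\n)\to X_0(\n_0)$ be given by $z\mapsto\n z/\n_0$. Its degree $|\n/\n_0|$ is a unit in $R$.

By lemma \ref{basis} at level $\n_0$, the $D_\m$ with $\m$ square-free span the pullback under $B$ of the cuspidal divisors of $X_0(\n_0)$. The other $D_\m$ have degree $0$, by lemma \ref{units} and the invertibility of $\Theta_\m$. From now on, $\m$ runs over the divisors of $\n$ that are not square-free. Lemma \ref{basis} gives
$$\DD_\n=B^\ast\DD_{\n_0}\oplus\bigoplus_\m R[G_{\ff(\m)}]\,D_\m,$$
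where the summand indexed by $\m$ is free of rank one over $R[G_{\ff(\m)}]$. So it suffices to prove that
\begin{equation}\label{relations}
\mathcal{U}_\n=B^\ast\mathcal{U}_{\n_0}\oplus\bigoplus_\m R[G_{\ff(\m)}]\,\Theta_\m D_\m.
\end{equation}
The right side is contained in the left by lemma \ref{units}.

Conversely, let $f\in\EE_\n\otimes R$. Since the $\Theta_\m$ are invertible over $\Q$ and $\CC_{\n_0}$ is finite, we can write uniquely
$$f(z)=f_0(\n z/\n_0)\prod_{\m,a}F_{\m,a}(\n z/\m)^{x_{\m,a}},\qquad f_0\in\EE_{\n_0}\otimes\Q,\quad x_{\m,a}\in\Q.$$
Suppose that some $x_{\m_0,a}\notin R$, and choose such an $\m_0$ of maximal degree. The module $\mathcal{U}_\n$ is Galois-stable. Replacing $\divisor(f)$ by a conjugate translates the index $a$ for each $\m$, so we may assume that $x_{\m_0,1}\notin R$.

We now compute $c_{\n/\m_0}(f)\in R[\zeta]$ with lemma \ref{fourier}. The factor $f_0$ contributes $0$, because $\m_0\nmid\n_0$. A factor indexed by $\m$ contributes $0$ unless $\m_0\mid\m$. If $\m$ is a proper multiple of $\m_0$, it contributes an element of $R[\zeta]$, by the choice of $\m_0$. By lemma \ref{units}, the factors indexed by $\m_0$ together contribute $|\n/\m_0|\,|\ff(\m_0)|\,x_{\m_0,1}$. Hence $x_{\m_0,1}\in R[\zeta]\cap\Q=R$, a contradiction.

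Thus all $x_{\m,a}$ lie in $R$, and so $B^\ast\divisor(f_0)\in\mathcal{U}_\n$. Applying $B_\ast$ and dividing by $\deg B$, we obtain $\divisor(f_0)\in\mathcal{U}_{\n_0}$. This proves (\ref{relations}).
\end{proof}

\begin{Rem}
By (\ref{theta}), the augmentation of $\Theta_\m$ is $\frac{|\m|^2}{q^2-1}\prod_{\p\mid\m}(1-|\p|^{-2})$. This is $L(\m)$ up to a power of $p$, in agreement with the Main Theorem.
\end{Rem}

\subsection{Proof of lemmas}\label{sec:lemmas}
\begin{proof}[Proof of Lemma \ref{basis}]
As $j$ runs from $0$ to $r$, the numbers $\lfloor j/2\rfloor$ and $\min\{j,r-j\}$ take the same values with the same multiplicities. So there are as many pairs $(\m,a)$ as cusps, and it suffices to prove linear independence modulo each prime $\ell\neq p$.

Suppose that $\sum x_{\m,a}D_{\m,a}=0$ with $x_{\m,a}\in\F_\ell$, and view $\omega$ as taking values in $\overline{\F}_\ell$. For $a\in(A/\ff)^\ast$, where $\ff=\ff(\m)$, put $\chi_{\m,a}(\xi)=|b|^{-2}\omega(ab^2\xi)$ if $\ff b\xi\in A$, and $\chi_{\m,a}(\xi)=0$ otherwise. Here $b$ is as in (\ref{nuE}). We apply $\nu$ to the relation and expand $\kappa$. By (\ref{pullback}) and (\ref{nuE}),
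\begin{equation}\label{relation}
\sum_{\m\mid\n}\ \sum_{a\in(A/\ff(\m))^\ast}x'_{\m,a}\,\chi_{\m,a}(\n\xi/\m)=0\qquad(\xi\in K),
\end{equation}
where $x'_{\m,a}=(q-1)x_{\m,a}$ if $\m$ is square-free, and $x'_{\m,a}=x_{\m,a}$ otherwise.

Suppose that not all $x'_{\m,a}$ vanish. Among the pairs with $x'_{\m,a}\neq0$, choose $(\m_0,a_0)$ so that the set $S$ of primes dividing $\m_0$ is minimal under inclusion, and so that $\deg\m_0$ is maximal for this $S$. Lift $a_0$ to an element of $A$ prime to $\n$. Write $\n=\n_1\n_2$, where $\n_1$ is the part of $\n$ supported on $S$. We evaluate (\ref{relation}) at
$$\xi=\frac{1}{\n_2^2}+\frac{y}{\n_1},\qquad y\in A/\n_1.$$
If $\m$ has a prime factor $\p_i\notin S$, then $\p_i^{r_i+1}$ divides the denominator of $\n\xi/\m$, and the term vanishes. By the minimality of $S$, every other $\m$ that occurs has $S$ as its set of prime factors. For such $\m$ we have $b=\n_2$, and
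$$\chi_{\m,a}(\n\xi/\m)=\begin{cases}|\n_2|^{-2}\,\omega(a\n_2^3y/\m),&\text{if $(\m/\ff)\mid y$,}\\0,&\text{otherwise.}\end{cases}$$
Multiply by $\omega(-a_0\n_2^3y/\m_0)$ and sum over $y$. By orthogonality, the pair $(\m,a)$ contributes only if $a-a_0\m/\m_0\in\ff A$. This forces $\m_0\mid\m$, hence $\m=\m_0$ and $a\equiv a_0\bmod\ff$. The total is therefore a power of $q$ times $x'_{\m_0,a_0}$, which contradicts (\ref{relation}).

We conclude that $x_{\m,a}=0$ whenever $\m$ is not square-free. It remains to see that the $D_\m$ with $\m$ square-free are independent modulo $\ell$. For square-free $\ee\mid\n$, consider the cusp $1/\dd$, where $\dd$ is the largest divisor of $\n$ prime to $\ee$. Here $\rho(\dd)=q-1$. By (\ref{pullback}) and (\ref{nuE}), the multiplicity of $D_\m$ at this cusp is a power of $q$ if $\m\mid\ee$, and is $0$ otherwise. These multiplicities form a triangular matrix that is invertible modulo $\ell$.
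\end{proof}

\begin{proof}[Proof of Lemma \ref{units}]
\emph{Construction.} Let $a'$ be an inverse of $a$ modulo $\ff$. For $x\in(A/\ff)^\ast$, put
$$g_x=\prod_{y\in A/\ff}e_{(x/\ff,\,y/\ff)}^{\ \kappa(a'xy/\ff)}.$$
The exponents have sum $0$. So $g_x$ has weight $0$ and depends only on the class of $x$ in $G_\ff$. Let $g=\prod_{x\in G_\ff}g_x$ and $F_a(z)=g(\ff z)$.

If $\gamma\in\Gamma_0(\ff^2)$, then $\ff\cdot\gamma z=\gamma'(\ff z)$, where $\gamma'\in\GL_2(A)$ is congruent modulo $\ff$ to a matrix $\operatorname{diag}(d_1,d_2)$ with $d_1d_2\in\F_q^\ast$. Then $g_x\circ\gamma'=g_{d_1x}$, so $F_a\in\EE_{\ff^2}$. With $\mu$ the M\"obius function, define
$$F_{\m,a}(z)=\prod_{\substack{\ee\mid\m\\ \gcd(\ee,\ff)=1}}F_{a\ee}(\ee z)^{\mu(\ee)/|\ee|}.$$
This lies in $\EE_\m\otimes R$, since $\ee\ff^2\mid\m$ for each $\ee$ in the product.

\emph{The first Fourier coefficient.} Insert (\ref{product}) into the definition of $g_x$. The denominators cancel, because the exponents have sum $0$, and we get
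$$F_a(z)=\prod_{\substack{x\in A_+\\ \gcd(x,\ff)=1}}\ \prod_{y\in A/\ff}e_A(xz+y/\ff)^{\kappa(a'xy/\ff)}.$$
The inner products tend to $1$ uniformly on affinoids, so $c_1$ may be computed term by term. By lemma \ref{fourier}, only $\ee=1$ and $x=1$ contribute. Hence
$$c_1(F_{\m,a})=\sum_{y\in A/\ff}\kappa(a'y/\ff)\,\omega(-y/\ff),$$
which is $|\ff|$ if $a$ is trivial in $G_\ff$, and $0$ otherwise.

\emph{The divisor.} For $u\in K_\infty$, we have
\begin{equation}\label{distance}
\sum_{n\in A_+}|n|^{-2}\kappa(nu)=q-q(q+1)\|u\|.
\end{equation}
This is clear for $u\in A$. If $\|u\|=q^{-k}$, the terms of degree $d$ add up to $(q-1)q^{-d}$, $-q^{-d}$ or $0$, according as $d<k-1$, $d=k-1$ or $d>k-1$, and (\ref{distance}) follows.

Let $\xi\in K$, write $\ff\xi=\alpha/\beta$ in lowest terms, and let $\gamma\in\GL_2(A)$ have first column $(\alpha,\beta)$. Since $\ord_te_u=-\|u_1\|$, formula (\ref{distance}) gives
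$$\ord_t(g\circ\gamma)=\frac1{q(q+1)}\sum_{n\in A_+}\frac{S_n}{|n|^2},$$
where
$$S_n=\sum_{x\in(A/\ff)^\ast}\ \sum_{y\in A/\ff}\kappa\Bigl(\frac{a'xy}{\ff}\Bigr)\,\omega\Bigl(\frac{n(x\alpha+y\beta)}{\ff}\Bigr).$$
Here the sum over $\F_q^\ast$ in $\kappa(n(x\alpha+y\beta)/\ff)$ has been absorbed into the sum over $(x,y)$. Expand the remaining $\kappa$ as a sum over $\epsilon\in\F_q^\ast$. Summing over $y$ imposes $\epsilon a'x+n\beta\equiv0\bmod\ff$. So $S_n=|\ff|\,\kappa(an^2\alpha\beta/\ff)$ if $n\beta$ is prime to $\ff$, and $S_n=0$ otherwise.

We have $\alpha\beta/\ff=\beta^2\xi$. Using (\ref{pullback}) and renaming $n\beta$ as $n$, we obtain
$$\nu_{F_a}(\xi)=\frac1{q(q+1)}\sum_{\substack{n\in A_+,\ \gcd(n,\ff)=1\\ n\ff\xi\in A}}\frac{\kappa(an^2\xi)}{|n|^2}.$$
By (\ref{pullback}) again, the terms with $\ee\mid n$ add up to $|\ee|^{-1}\nu_{F_{a\ee}(\ee z)}(\xi)$. By inclusion and exclusion, $\nu_{F_{\m,a}}(\xi)$ is therefore the same sum restricted to $n$ prime to $\m$. Such an $n$ satisfies $n\ff\xi\in A$ exactly when $\ff b\xi\in A$ and $b\mid n$, with $b$ as in (\ref{nuE}). Consequently,
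$$\nu_{F_{\m,a}}=\frac{|\m|}{q(q+1)}\sum_{\substack{n\in A_+\\ \gcd(n,\m)=1}}|n|^{-2}\,\nu_{E_{\m,an^2}}.$$
By (\ref{theta}), this says that $\divisor(F_{\m,a})=|\m|^{-1}\Theta_\m E_{\m,a}$.
\end{proof}

\end{document}
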